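# Geometrically convergent quasifractional approximations to Kelvin functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit sequence of two-point quasifractional approximations to the Kelvin functions ber $x$ and bei $x$ and obtain its remainder in closed form. The approximations have no defects. The $n$th one reproduces $\operatorname{ber}x+i\operatorname{bei}x$ with relative error at most $2\cdot5^{-n}$ for all $x\ge0$, and it locates all the roots with a guaranteed error. The same formula converges geometrically to $J_0(z)$ in the whole half-plane $\operatorname{Re}z\ge0$, and the construction extends to every order $\nu\ge0$. We prove that this type of convergence is optimal for approximations of this kind, and that the form used previously for ber and bei cannot attain it. The results are applied to the current distribution in a cylindrical conductor.

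## 1. Introduction

Kelvin functions describe diffusion in a cylinder under periodic forcing. They give, for example, the current density and the internal impedance of a round wire. Such problems involve all frequencies at once, so a single elementary formula valid on the whole positive axis is useful. Finding one is difficult because the functions oscillate with exponentially growing amplitude [1]. The classical accurate approximations use different formulas on different intervals [2].

The two-point quasifractional method joins the power series and the asymptotic expansion in one expression. Martín and Guerrero applied it to $J_0$, combining rational functions with $\cos x$, $\sin x$ and $(1+x)^{-1/2}$ [3, 4]. Martin and Baker related it to Hermite–Padé theory and gave a truncation bound for a class of functions [5]. Brualla and Martin applied it to ber and bei [6]. With seven parameters for each function, they reported errors of 2.9% and 3.9% at the first extrema and 2.2% at the first root. Later work on Bessel functions has produced more accurate formulas of fixed low degree, whose errors are found numerically [7, 8]. We know of no proof that a sequence of such approximations converges uniformly on the whole axis.

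Convergent elementary expansions of other kinds exist. Those of López and coworkers [9, 10] are uniform in horizontal strips and converge like a power of the number of terms; the ray on which $J_0$ gives the Kelvin functions leaves every such strip. The dyadic series of Castillo, Costin and Costin [11] converge geometrically in a cut plane that excludes the origin.

Here we prove uniform geometric convergence for the quasifractional method itself, origin and infinity included. We keep the form of [3], but move its singularity away from the origin as the degree grows. This device is known from rational approximation of $e^{-x}$ [12]. The main new tool is an exact formula for the remainder.

Sec. 2 sets up the form of the approximation and Sec. 3 calculates its coefficients. Sec. 4 derives the remainder and the error bounds; the main results are (14), (17) and Table I. Sec. 5 treats other orders, and Sec. 6 proves the lower bounds. Sec. 7 contains the application and Sec. 8 the conclusions. Standard facts on Bessel functions are taken from [1].

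## 2. Two-point quasifractional approximation form for the Kelvin functions

We treat both functions together through

$$K(x)=\operatorname{ber}x+i\operatorname{bei}x=J_0(z),\qquad z=xe^{-i\pi/4}.$$

Let $j_{\mu,l}$ be the positive zeros of $J_\mu$, and put $M=|K|$. Then

$$K(x)=\prod_{l\ge1}\Big(1+\frac{ix^2}{j_{0,l}^2}\Big),\qquad M^2=\sum_{k\ge0}m_kx^{4k},\quad m_k=\frac1{16^k\,k!^2\,(2k)!}.\tag{1}$$

In particular $M\ge1$. The relative error of $K$ is therefore meaningful at every $x$, including the roots of ber and bei.

The behaviour at infinity follows from Hankel's integral. For $0\le\arg z\le\pi/2$,

$$H_0^{(1)}(z)=\sqrt{\frac2{\pi z}}\,e^{i(z-\pi/4)}a(z),\qquad a(z)=\frac1{\sqrt\pi}\int_0^\infty \frac{e^{-u}\,du}{\sqrt{u\,(1+iu/2z)}}.\tag{2}$$

In this quadrant $|a|\le1$, and $a\sim\sum i^ka_kz^{-k}$ with $a_k=(-1)^k[(2k-1)!!]^2/(k!\,8^k)$.

For $n\ge2$ we choose

$$F_n(z)=\frac{P(z)\cos z+Q(z)\sin z}{W(z)},\qquad W=(z+\lambda)^D,\quad\lambda=\frac n2,\quad D=2n+\frac12,\tag{3}$$

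where $P$ and $Q$ are real polynomials of degree at most $2n$. The only singularity is at $z=-\lambda$, so there are no defects, that is, no spurious poles in the region of interest. The approximations to ber and bei are $\operatorname{Re}F_n$ and $\operatorname{Im}F_n$ at $z=xe^{-i\pi/4}$. Their error is measured by

$$\varepsilon_n=\sup_{x\ge0}\left|\frac{F_n(xe^{-i\pi/4})}{K(x)}-1\right|.$$

The $4n+2$ coefficients are fixed by $2n$ terms of the power series,

$$WJ_0-P\cos z-Q\sin z=O(z^{2n})\qquad(z\to0),\tag{4}$$

and by $n+1$ terms of each of the two amplitudes in Hankel's expansion,

$$\begin{aligned}P-W(J_0\cos z+Y_0\sin z)&=O(z^{n-1}),\\ Q-W(J_0\sin z-Y_0\cos z)&=O(z^{n-1})\end{aligned}\qquad(z\to+\infty).\tag{5}$$

## 3. Calculation of the two-point quasifractional approximation

Conditions (4) and (5) have at most one solution. Indeed, the difference of two numerators solves $(d^2/dz^2+1)^ny=0$ and vanishes to order $2n$ at the origin.

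The solution can be written down without solving a linear system. We use the Riccati–Bessel functions

$$\psi_k=\sqrt{\pi z/2}\,J_{k+1/2}=A_k\cos z+B_k\sin z,$$

$$\chi_k=-\sqrt{\pi z/2}\,Y_{k+1/2}=B_k\cos z-A_k\sin z.$$

Here $A_k,B_k$ are real polynomials in $1/z$ of degree at most $k$, and

$$\chi_n\psi_{n-1}-\chi_{n-1}\psi_n=B_nA_{n-1}-B_{n-1}A_n=1.$$

We also need

$$h_k^\pm=\psi_k\mp i\chi_k=(\mp i)^{k+1}e^{\pm iz}b_k(\pm i/z),$$

$$b_k(v)=\sum_{j=0}^kc_{kj}v^j,\qquad c_{kj}=\frac{(k+j)!}{2^jj!\,(k-j)!}.$$

For $k=n-1,n$ define

$$u_k=W(J_0\chi_k+Y_0\psi_k)=\frac W{2i}\big(H_0^{(1)}h_k^--H_0^{(2)}h_k^+\big),\tag{6}$$

so that

$$WJ_0=u_n\psi_{n-1}-u_{n-1}\psi_n.\tag{7}$$

The exponentials cancel in (6). Hence $u_k$ has an asymptotic series in descending integer powers of $z$, beginning with $z^{2n}$. Let $\Pi_k$ be the Laurent polynomial made of

- the terms of degree $\ge n$ of this asymptotic series, and
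- the terms of degree $<n$ of the Laurent series of $WJ_0\chi_k$ at the origin.

Replacing $u_k$ by $\Pi_k$ in (7) gives

$$F_n=\frac{\Pi_n\psi_{n-1}-\Pi_{n-1}\psi_n}{W},\tag{8}$$

that is, $P=\Pi_nA_{n-1}-\Pi_{n-1}A_n$ and $Q=\Pi_nB_{n-1}-\Pi_{n-1}B_n$.

We check that this is the required solution. At the origin, $\Pi_k=WJ_0\chi_k+O(z^n)$ and $A_k,B_k=O(z^{-n})$. Thus $P=WJ_0\cos z+O(1)$ and $Q=WJ_0\sin z+O(1)$, so $P$ and $Q$ contain no negative powers. Since $\psi_k=O(z^n)$, condition (4) holds. At infinity, $\Pi_k=u_k+O(z^{n-1})$ and $A_k,B_k$ are bounded, which gives (5).

In the simplest case, $n=2$, we have $W=(1+z)^{9/2}$. With $c=\pi^{-1/2}$,

$$\begin{aligned}
P&=1+\Big(\frac{4893c}{128}-\frac{297}{16}\Big)z+\frac{927c}{128}z^2+\frac{35c}{8}z^3+cz^4,\\
Q&=\Big(\frac{369}{16}-\frac{4893c}{128}\Big)+\Big(\frac{65}{8}-\frac{927c}{128}\Big)z+\frac{1071c}{128}z^2+\frac{37c}{8}z^3+cz^4.
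\end{aligned}$$

## 4. Accuracy of the two-point quasifractional approximation

### The exact remainder

As in Hermite's remainder formula, we express the error by Cauchy integrals. Continue $\varphi^+=WH_0^{(1)}$ from the right half-plane to the plane cut along $[-\lambda,0]$ and along the vertical half-line going down from $-\lambda$. Continue $\varphi^-=WH_0^{(2)}$ using the mirror-image cuts. With these continuations put $u_k=(\varphi^+h_k^--\varphi^-h_k^+)/2i$.

Hankel's expansion of $H_0^{(1)}$ holds in closed subsectors of $-\pi<\arg z<2\pi$. This covers all large $z$ in the first cut plane, and the same is true of $H_0^{(2)}$ in the second. Thus $u_k$ has the same asymptotic series in every direction. It follows that

$$g_k=(u_k-\Pi_k)/z^n$$

is $O(1/z)$ at infinity. It is also $O(\log z)$ at the origin, bounded at $-\lambda$, and analytic off the cuts. Therefore $g_k$ equals the Cauchy integral of its jump.

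Write the points of the cuts as $\zeta=-\rho$. Then $\rho$ runs over a contour $\Gamma$ formed by $[0,\lambda]$ and the two half-lines $\lambda\pm iy$, $y\ge0$. All parts are oriented away from the origin, and a jump means the left value minus the right value.

For $\varphi^+$ the left side is $\zeta=\rho e^{-i\pi}$ and the right side is $\zeta=\rho e^{i\pi}$. The connection formulas are

$$H_0^{(1)}(\rho e^{-i\pi})=2H_0^{(1)}(\rho)+H_0^{(2)}(\rho),\qquad H_0^{(1)}(\rho e^{i\pi})=-H_0^{(2)}(\rho).$$

The factor $W$ is continuous across the segment and changes sign across the half-line. Its left value is the principal power $(\lambda-\rho)^D$. So the jump of $\varphi^+$ is $4(\lambda-\rho)^DJ_0(\rho)$ on the segment and $2(\lambda-\rho)^DH_0^{(1)}(\rho)$ for $\rho=\lambda+iy$. The jumps of $\varphi^-$ at the mirror points are minus the complex conjugates of these.

Since $h_k^\pm(-\rho)=(-1)^{k+1}h_k^\mp(\rho)$, the jump of $u_k$ is $i(-1)^k(\lambda-\rho)^D\Omega_k(\rho)$, where

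$$\Omega_k=\begin{cases}4J_0\psi_k,&0\le\rho\le\lambda,\\ H_0^{(1)}h_k^+,&\rho=\lambda+iy,\\ H_0^{(2)}h_k^-,&\rho=\lambda-iy.\end{cases}$$

Hence $g_k=(-1)^{k+n}\mathcal I_k/2\pi$, with

$$\mathcal I_k(z)=\int_\Gamma\frac{(\lambda-\rho)^D\,\Omega_k(\rho)}{\rho^n}\,\frac{d\rho}{\rho+z}.$$

Subtracting (8) from (7), we obtain for $\operatorname{Re}z\ge0$, $z\ne0$,

$$\boxed{\,J_0(z)-F_n(z)=\frac{z^n}{2\pi(z+\lambda)^D}\big[\mathcal I_{n-1}(z)\,\psi_n(z)+\mathcal I_n(z)\,\psi_{n-1}(z)\big].}\tag{9}$$

### Size of the integrals

Let $\sigma_k$ and $\tau_k$ be the integrals of $|(\lambda-\rho)^D\rho^{-n}\Omega_k|\,|d\rho|$ over the segment and over the pair of half-lines, respectively.

On the segment, $|J_0|\le1$ and $|\psi_k|\le\rho^{k+1}/(2k+1)!!$. Therefore

$$\sigma_{n-1}\le\frac{4\lambda^{D+1}}{(D+1)(2n-1)!!},\qquad\sigma_n\le\frac{4\lambda^{D+2}}{(D+1)(D+2)(2n+1)!!}.\tag{10}$$

The sum of these bounds is at most $\lambda^D/(2n-1)!!$.

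On the half-lines put $v=1/|\rho|$. By (2), $|\Omega_k|\le\sqrt{2v/\pi}\,e^{-2y}b_k(v)$. Moreover,

$$y^Dv^{n+1/2}=y^n(1-\lambda^2v^2)^{(2n+1)/4}.$$

Integrating $y^ne^{-2y}$ over both half-lines gives

$$\tau_k\le\sqrt{\frac2\pi}\,\frac{n!}{2^n}\max_{0\le v\le1/\lambda}(1-\lambda^2v^2)^{(2n+1)/4}\,b_k(v).\tag{11}$$

Because $(k+j)!/(k-j)!\le[k(k+1)]^j$, we have $b_k(v)\le e^{k(k+1)v/2}$. Using also $1-t\le e^{-t}$, the maximum in (11) is at most

$$\exp\frac{k^2(k+1)^2}{(2n+1)n^2}.$$

For $n\ge2$ the exponent is at most $n/2+0.8$ when $k=n$, and at most $n/2-0.8$ when $k=n-1$.

Now apply Stirling's inequalities $1\le n!\,(e/n)^n/\sqrt{2\pi n}\le e^{1/12n}$. They give

$$\begin{aligned}\sigma&:=\sigma_{n-1}+\sigma_n\le0.53\sqrt n\,(e\lambda/4)^n,\\ \tau&:=\tau_{n-1}+\tau_n\le5.6\sqrt n\,(\lambda/\sqrt e)^n\le4.5\sqrt n\,(e\lambda/4)^n.\end{aligned}\tag{12}$$

For $\operatorname{Re}z\ge0$ we have $|\rho+z|\ge|z|$ on the segment and $|\rho+z|\ge\lambda$ on the half-lines. Thus

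$$|\mathcal I_k(z)|\le\sigma_k/|z|+\tau_k/\lambda.\tag{13}$$

### The half-plane

In terms of the Legendre polynomial $L_k$,

$$\psi_k(z)=\tfrac12(-i)^kz\int_{-1}^1e^{izt}L_k(t)\,dt.$$

This gives $|\psi_k|\le|z|e^{|\operatorname{Im}z|}$. The total variation of $L_k$ is at most $2k$, so an integration by parts also gives $|\psi_k|\le(k+1)e^{|\operatorname{Im}z|}$.

Use the first bound with $\sigma_k$ and the second with $\tau_k$. Since $(n+1)/\lambda\le3$, the bracket in (9) has modulus at most $(\sigma+3\tau)e^{|\operatorname{Im}z|}$. Also $|z+\lambda|^2\ge2\lambda|z|$ and $|z+\lambda|\ge(1+|z|)/\sqrt2$. From (12) we conclude that

$$\boxed{\,|J_0(z)-F_n(z)|\le3\sqrt n\,\Big(\frac e8\Big)^n\frac{e^{|\operatorname{Im}z|}}{\sqrt{1+|z|}}\qquad(\operatorname{Re}z\ge0,\ n\ge2).}\tag{14}$$

The last factor is the natural envelope of $J_0$, and $e/8<0.34$. As $J_0$ is even, (14) covers every complex argument. In particular it covers $J_0(x)$ and $I_0(x)=J_0(ix)$.

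### The Kelvin functions

Now let $z=xe^{-i\pi/4}$. Then

$$|z+\lambda|^2=x^2+\sqrt2\,\lambda x+\lambda^2,\qquad |z+\lambda|\ge x+\lambda/\sqrt2.$$

Two inequalities are needed.

First, the partial fraction expansion

$$w:=\frac{z\psi_{k+1}}{\psi_k}=\sum_l\frac{2z^2}{j_{k+1/2,l}^2-z^2}$$

shows that $\operatorname{Re}w\le0$, because $z^2=-ix^2$. The recurrence reads $z\psi_{k-1}/\psi_k=2k+1-w$. Hence $|\psi_{k+1}|\le|\psi_{k-1}|$ for $k\ge0$. Starting from $\psi_{-1}=\cos z$ and $\psi_0=\sin z$, we get

$$|\psi_k(z)|\le\cosh(x/\sqrt2).\tag{15}$$

Second, by (1) and Euler's product for the sine,

$$\frac{m_k(4k+1)!}{4^k}=\prod_{l=1}^k\Big(1-\frac1{16l^2}\Big)\ge\frac{2\sqrt2}\pi.$$

With $t=\sqrt2\,x$, summation gives $M^2\ge(\sinh t+\sin t)/(\pi x)$. Furthermore,

$$(1+t)(\sinh t+\sin t)-t(1+\cosh t)\ge t\,(1+t^4/60-e^{-t}+\sin t)\ge0.$$

The last step is immediate in each of the ranges $t\le\pi$ and $t\ge\pi$. Since $\lambda\ge1$, it follows that

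$$\cosh^2(x/\sqrt2)\le\frac\pi2\Big(x+\frac1{\sqrt2}\Big)M^2\le\frac\pi2\,|z+\lambda|\,M^2.\tag{16}$$

Put $\gamma=1/(2+\sqrt2)$. Then $x/|z+\lambda|^2\le\gamma/\lambda$ and $|z+\lambda|\ge\lambda$. Combining (9), (13), (15) and (16),

$$\Big|\frac{F_n}K-1\Big|\le\frac1{\sqrt{8\pi}}\frac{x^n}{|z+\lambda|^{2n}}\Big(\frac\sigma x+\frac\tau\lambda\Big)\le\frac1{\sqrt{8\pi}\,\lambda}\Big(\frac\gamma\lambda\Big)^n\Big(\frac\sigma\gamma+\tau\Big).$$

By (12), and because $e\gamma/4<0.1991$,

$$\boxed{\,\varepsilon_n\le\frac{2.52}{\sqrt n}\Big(\frac{e\gamma}4\Big)^n<2\cdot5^{-n}\qquad(n\ge2).}\tag{17}$$

For fixed $n$, the relative error is moreover $O(x^{2n})$ at the origin and $O(x^{-n-1})$ at infinity, by (4) and (5).

### The lowest approximations

For small $n$, formula (9) gives more. The zeros $j_{\mu,l}$ increase with $\mu$, so comparing the product for $\psi_k$ with (1) yields

$$|\psi_k(z)|\le\frac{x^{k+1}M}{(2k+1)!!}.$$

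On one half-line $|\rho+z|\ge|z+\lambda|$, and on the other $|\rho+z|\ge|z+\lambda|/\sqrt2$. Hence

$$|\mathcal I_k|\le\frac{\sigma_k}x+\frac{\kappa\tau_k}{|z+\lambda|},\qquad\kappa=\frac{1+\sqrt2}2.$$

Define

$$\mu(p,s)=\max_{0\le t\le1}t^p(1-t)^s=\frac{p^ps^s}{(p+s)^{p+s}},\qquad\ell=\frac\lambda{\sqrt2}.$$

Then $x^p/|z+\lambda|^{p+s}\le\mu(p,s)\ell^{-s}$, and (9) gives

$$\begin{aligned}2\pi\varepsilon_n\le{}&\frac{\sigma_{n-1}\mu(2n,\frac12)+\kappa\tau_{n-1}\mu(2n+1,\frac12)}{(2n+1)!!\;\ell^{1/2}}\\&+\frac{\sigma_n\mu(2n-1,\frac32)+\kappa\tau_n\mu(2n,\frac32)}{(2n-1)!!\;\ell^{3/2}}.\end{aligned}\tag{18}$$

Term by term, the maximum in (11) is at most $\sum_jc_{kj}\lambda^{-j}\mu\big(\frac j2,\frac{2n+1}4\big)$. Table I evaluates these closed expressions, rounded upwards.

**Table I.** Upper bounds from (10), (11) and (18).

| $n$ | coefficients | $\sigma_{n-1}$ | $\sigma_n$ | $\tau_{n-1}$ | $\tau_n$ | $\varepsilon_n$ |
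|---|---|---|---|---|---|---|
| 2 | 10 | 0.243 | 0.0075 | 0.54 | 1.08 | $7.0\times10^{-3}$ |
| 3 | 14 | 0.745 | 0.019 | 1.10 | 2.27 | $1.2\times10^{-3}$ |
| 4 | 18 | 2.91 | 0.062 | 2.96 | 6.31 | $2.5\times10^{-4}$ |

The approximation $F_3$ has as many coefficients as the two formulas of [6] have parameters. It is guaranteed to be accurate to 0.12% of the modulus for every $x$.

### The roots

Let $\theta=\arg K=\sum_l\arctan(x^2/j_{0,l}^2)$. The equation $(xK')'=ixK$ implies

$$xM^2\theta'=\int_0^xtM(t)^2\,dt.$$

Denote by $\langle\cdot\rangle$ the average over $k$ with weights $m_kx^{4k}/M^2$. Then $\theta'=x\langle1/(4k+2)\rangle$. From (1), $\langle32k^3(2k-1)\rangle=x^4$, so $32\langle k\rangle^4\le x^4$. Jensen's inequality now gives

$$\theta'\ge\frac x{2+1.7x}\ge\frac13\qquad(x\ge2).$$

The phase of $F_n$ differs from $\theta$ by at most $\arcsin\varepsilon_n$, and $\varepsilon_n\le0.007$ for all $n\ge2$. Also $\theta(2)>1/2$ and $\theta\le x^2/4$, so all positive roots of ber and bei exceed 2.5.

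The intermediate value theorem then shows that *every positive root of ber or bei lies within $3\arcsin\varepsilon_n$ of a root of its approximation. Conversely, every root of the approximation in $x\ge2$ lies within this distance of a true root.* For $n=3$, the error in the first root of ber is thus below 0.13%.

## 5. Approximation of the Kelvin functions of other orders

Fix $\nu\ge0$ and let $f_\nu=z^{-\nu}J_\nu(z)$, an even entire function. At $z=xe^{-i\pi/4}$,

$$\operatorname{ber}_\nu x+i\operatorname{bei}_\nu x=(xe^{3\pi i/4})^\nu f_\nu(z).$$

In Sec. 3, replace $J_0,Y_0,H_0^{(1,2)}$ by $z^{-\nu}$ times the functions of order $\nu$, and take $D=2n+\nu+\frac12$. The same argument gives an approximation $F_{n,\nu}$ of the form (3). We take $n\ge6$, and $C$ denotes constants depending only on $\nu$.

The new feature is a stronger singularity at the origin. Write

$$g_k=g_k^0+Wz^{-\nu-n}Y_\nu\psi_k,\qquad g_k^0=(Wf_\nu\chi_k-\Pi_k)/z^n.$$

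The function $g_k^0$ is analytic for $|z|<\lambda$. The second term cancels in the remainder $z^n(g_n\psi_{n-1}-g_{n-1}\psi_n)/W$.

Apply Cauchy's formula to $g_k$ outside the circle $|\zeta|=r$, taking $r=\frac12$ if $|z|\ge1$ and $r=2$ if $|z|<1$. The result is $g_k(z)$ in the first case and $g_k^0(z)$ in the second. In both cases it is a sum of three Cauchy integrals, whose contours stay at distance at least $\frac12$ from $z$ when $\operatorname{Re}z\ge0$.

- On the circle the density is $W\zeta^{-\nu-n}Y_\nu\psi_k$. There $|W|\le C\lambda^D$ and $|\zeta^{-n}\psi_k|\le C/(2n-1)!!$.
- On the segment $r\le\rho\le\lambda$, the jump of $\zeta^{-\nu}Y_\nu$ is a fixed combination of $\rho^{-\nu}J_\nu$ and $\rho^{-\nu}Y_\nu$. It is bounded, so the calculation of (10) bounds the integral of the modulus of the density by $C\lambda^D/(2n-1)!!$.
- On the half-lines we use
$$H_\nu^{(1)}(\rho e^{-i\pi})=2\cos(\nu\pi)H_\nu^{(1)}+e^{-i\nu\pi}H_\nu^{(2)},\qquad H_\nu^{(1)}(\rho e^{i\pi})=-e^{-i\nu\pi}H_\nu^{(2)}.$$
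The right value of $W$ is $e^{2\pi iD}$ times its left value. The $H_\nu^{(2)}$ terms again cancel, and the jump of $\varphi^+$ is $2\cos(\nu\pi)e^{i\nu\pi}(\lambda-\rho)^D\rho^{-\nu}H_\nu^{(1)}(\rho)$. Since $y\le|\rho|$ and $|H_\nu^{(1)}|\le C|\rho|^{-1/2}e^{-y}$, the bound (11) holds up to a constant.

Together with $|\psi_k(z)|\le(n+1)e^{|\operatorname{Im}z|}$, these estimates give

$$|f_\nu-F_{n,\nu}|\le Cn^{\nu+3/2}\Big(\frac{e\lambda|z|}{4|z+\lambda|^2}\Big)^n\frac{e^{|\operatorname{Im}z|}}{(1+|z|)^{\nu+1/2}}\qquad(\operatorname{Re}z\ge0).\tag{19}$$

The base of the $n$th power is at most $e/8$ in the half-plane, and at most $e\gamma/4<1/5$ on the ray $z=xe^{-i\pi/4}$. On that ray $f_\nu$ has no zeros and, by its asymptotic expansion, is comparable in modulus with the last factor of (19). Thus *the Kelvin functions of every fixed order $\nu\ge0$ are obtained with uniform relative error $O(5^{-n})$.*

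## 6. Limits to the accuracy of quasifractional approximations

### The earlier form

The approximations to ber in [6] belong to the family

$$B(x)=\frac{p(x^4)\cosh\xi\cos\xi+x^{-2}\sqrt{1+\alpha^2x^4}\;\tilde p(x^4)\sinh\xi\sin\xi}{q(x^4)\,(1+\beta^4x^4)^{1/8}},\qquad\xi=\frac x{\sqrt2},$$

where $p,\tilde p,q$ have degree at most $n\ge1$. We show that, whatever the parameters,

$$\varepsilon:=\sup_{x>0}\frac{|B-\operatorname{ber}x|}M\ge e^{-C\sqrt n},\tag{20}$$

with an absolute constant $C$. The obstruction is the one found by Newman for $|x|$ [13]: an even rational function has to imitate the odd term $1/x$.

Suppose $\varepsilon\le1$, and consider the lattice $\xi=k\pi$, $k\ge1$. On it the second term of $B$ vanishes, while

$$\operatorname{ber}x=\frac{(-1)^ke^\xi}{\sqrt{2\pi x}}\Big[\cos\frac\pi8+\frac1{8x}\cos\frac{3\pi}8+O(x^{-2})\Big].$$

Taking eighth powers, we find on the lattice

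$$R(x):=\frac{x^4p(x^4)^8}{q(x^4)^8(1+\beta^4x^4)}=\gamma_0+\frac{\gamma_1}x+O(x^{-2}+\varepsilon).$$

Here $\gamma_0$, $\gamma_1\ne0$ and the implied constant are absolute.

The function $V=x(R-\gamma_0)/\gamma_1$ is odd and rational, of degree at most $m=32n+5$. Let $X\ge1$ satisfy $\varepsilon X^3\le1$. Then $|V-1|\le C/X$ at the lattice points of $[X,X^2]$. It suffices to prove $\log X\le C\sqrt m$, so we may assume that $X$ is large and $X\ge Cm$.

Since $V$ is odd, $(1-V)/(1+V)=\pm w(x)/w(-x)$ for a nonzero polynomial $w$ of degree at most $m$. At those lattice points, therefore,

$$|w(x)|\le\delta\,|w(-x)|,\qquad\delta=C/X.$$

Put $h=\log X/(2m+2)$. For $0\le i\le m$, let $x_i$ be the first lattice point not below $Xe^{2ih}$. Then $x_i\le Xe^{(2i+1)h}\le X^2$ and $x_{i+1}/x_i\ge e^h$. Consequently

$$\prod_{i\ne j}\frac{x_i+x_j}{|x_i-x_j|}\le\prod_{l\ge1}\coth^2\frac{lh}2\le\exp\Big(\frac2h\int_0^\infty\log\coth\frac t2\,dt\Big)=e^{\pi^2/2h}.$$

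Let $\omega(x)=\prod(x-x_i)$ and $v_i=w(-x_i)/\omega(-x_i)$. The $v_i$ are not all zero. The partial fraction expansion of $w/\omega$ gives

$$|v_i|\le\sum_j\frac{\delta\,|v_j|\,|\omega(-x_j)|}{|\omega'(x_j)|\,(x_i+x_j)}\le2(m+1)\,\delta\,e^{\pi^2/2h}\max_j|v_j|.$$

Hence $\log X\le\log(Cm)+\pi^2(m+1)/\log X$, which proves (20). The form used in [6] for bei obeys the same bound, by the same proof on the lattice $\xi=(k+\frac12)\pi$.

### Optimality of geometric convergence

Fix an integer $s\ge1$. Let $P,Q$ be any complex polynomials of degree at most $d\ge1$. Let $W$ be any function on the ray $z=xe^{-i\pi/4}$ such that $W^s$ is a polynomial of degree at most $sd$. We show that

$$\varepsilon:=\sup_{x\ge0}\Big|\frac{P\cos z+Q\sin z}{W\,K}-1\Big|\ge c^{\,d},\tag{21}$$

where $c>0$ depends only on $s$. This class allows free poles and free branch points. It contains $F_n$, with $s=2$ and $d=2n+1$.

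Assume $\varepsilon\le\frac12$. Write the numerator as $T=pe^{iz}+qe^{-iz}$. Put $r=Ld$ with $L=48000$, and rescale $T$ and $W$ so that

$$\max_{|z|\le r}(|p|+|q|)=1.$$

Let $\Delta$ be the largest of the values $|T(\pm j)|$, where $j$ runs over the zeros of $J_0$ in $[r/2,r]$. We bound $\Delta$ from below and from above.

For the lower bound, let $\tilde a(z)=\sum_{k\le d}i^ka_kz^{-k}$. We have $|a_k|\le k!/2^k$, so $|\tilde a|\ge\frac12$ on $|z|=r$. Taylor's formula in (2) gives

$$|a(j)-\tilde a(j)|\le\eta:=(2/L)^d.$$

The equation $J_0(j)=0$ means $e^{2ij}a(j)=-i\,\overline{a(j)}$. Also $\overline{\tilde a(j)}=\tilde a(-j)$. It follows that the functions

$$G_\pm(z)=q(z)\tilde a(z)\mp i\,p(z)\tilde a(-z)$$

satisfy $|G_\pm(\pm j)|\le\Delta+\eta$.

Consecutive zeros of $J_0$ are less than $\pi$ apart. We can therefore select $2d+1$ of them in $[r/2,r]$, spaced at least $L/10$ apart. Lagrange interpolation of the polynomials $(z/r)^dG_\pm$, of degree at most $2d$, gives on $|z|=r$

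$$|G_\pm|\le\frac{(40d)^{2d}}{(2d)!}(\Delta+\eta)\le3000^d(\Delta+\eta).$$

Adding and subtracting $G_+$ and $G_-$ yields $1\le4\cdot3000^d(\Delta+\eta)$. Since $4\cdot3000^d\eta\le\frac12$, we obtain

$$\Delta\ge\tfrac18\,3000^{-d}.$$

For the upper bound, consider the entire function $\Phi=T^s-W^sJ_0^s$. Below, $C$ depends only on $s$. On the part $\Sigma$ of the ray with $x\le r$ we have $|W|\le|WK|\le2|T|\le2e^r$. Hence $|\Phi|\le\varepsilon C^d$ on $\Sigma$.

Bernstein's growth lemma for polynomials [14], applied to $W^s$, $p$ and $q$, gives $|\Phi|\le C^d$ for $|z|\le2r$. In that disc slit along $\Sigma$, the harmonic measure of $\Sigma$ is at least some $\omega_0>0$ at all points with $|z|\le r$. By scaling, $\omega_0$ is absolute. The two-constants theorem [14] gives $|\Phi|\le\varepsilon^{\omega_0}C^d$ there.

Since $\Phi(\pm j)=T(\pm j)^s$, we get $\Delta^s\le\varepsilon^{\omega_0}C^d$. Comparison with the lower bound proves (21).

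## 7. Analytic approximation to the current distribution in a cylindrical conductor

For a wire of radius $r_0$ and skin depth $\delta$, the current density relative to its surface value is [6]

$$\frac{J_z(r)}{J_s}=\frac{K(\sqrt2\,r/\delta)}{K(\sqrt2\,r_0/\delta)}.$$

Replacing $K$ by $F_n$ gives an elementary formula for both amplitude and phase. Its relative error is at most $2\varepsilon_n/(1-\varepsilon_n)$, for every radius and every frequency. This is below 0.25% for $n=3$ and below 0.051% for $n=4$.

The internal impedance, divided by the direct-current resistance, is $zJ_0(z)/2J_1(z)$ with $z=\sqrt2\,(r_0/\delta)e^{-i\pi/4}$. By Sec. 5, the quotient $F_n/2F_{n,1}$ gives it with relative error $O(5^{-n})$, uniformly in the frequency.

## 8. Conclusions

We have obtained explicit, defect-free quasifractional approximations to the Kelvin functions with an exact remainder. Their relative error is below $2\cdot5^{-n}$ on the whole positive axis, and the same formulas converge geometrically for all complex arguments of $J_0$. For comparison, the earlier form for ber and bei cannot do better than $e^{-C\sqrt n}$ at degree $n$. No choice of poles and branch points in (21) gives more than geometric convergence.

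All figures quoted for the new approximations are evaluations of proved upper bounds, and the actual errors may be smaller. We do not claim that the base 5 is optimal. Finding the best base when the denominator is free remains open.
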